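\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sk}{\operatorname{Sk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}

\begin{document}

\title{Finiteness of defect skein modules by cutting and capping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
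We give a short proof of the theorem of Chen, Jordan and Romaidis that the $(\SL_2,T)$-defect skein module of a link in a closed oriented 3-manifold is finite dimensional over $\C(q^{1/2})$. As in Belletti's proof of Witten's finiteness conjecture, we compare growth on the two sides of a Heegaard surface. We need no Jones--Wenzl idempotents, recoupling theory or Dehn--Thurston coordinates, and no basis of any skein module. The only inputs are the Kauffman relations, the value of a meridian of the defect, and the existence of bridge position.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A skein module is presented by infinitely many generators and infinitely many relations. Witten conjectured that for a closed 3-manifold and a generic parameter it is nevertheless finite dimensional. Chen, Jordan and Romaidis \cite{CJR} have extended this statement to 3-manifolds containing a line defect. We begin with the two definitions involved, the first of which goes back to Przytycki \cite{Prz} and Turaev \cite{Tur}.

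\begin{definition}
The \textit{Kauffman bracket skein module} of an oriented 3-manifold is spanned by the isotopy classes of framed links in it, subject to
\[
L_\times=q^{1/2}L_0+q^{-1/2}L_\infty,\qquad L\sqcup\bigcirc=-(q+q^{-1})L .
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$, and $\bigcirc$ is a trivial circle.
\end{definition}

\begin{definition}[{\cite[Definition/Proposition 1.2]{CJR}}]\label{def:defect}
Let $K$ be a link in an oriented 3-manifold $M$, and fix $t\in\C[q^{\pm1/2}]_{(q-1)}$ with $t\to\sqrt{-1}$ as $q\to1$. The \textit{$(\SL_2,T)$-defect skein module} of $(M,K)$ is the quotient of the Kauffman bracket skein module of $M\setminus K$ by
\[
L_++q^{-2}L_-=q^{-1}(t+t^{-1})L,\qquad L\sqcup\mu=(t+t^{-1})L .
\]
Here $L_\pm$ come from winding a strand of $L$ once around $K$ in the two directions, and $\mu$ is a small $0$-framed meridian of $K$.
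\end{definition}

The purpose of this paper is to give an elementary proof of the following result, which is Theorem 1 of \cite{CJR}.

\begin{mainthm}[see Theorem \ref{thm:bound}]\label{thm:main}
For every link $K$ in a closed oriented 3-manifold $M$, the $(\SL_2,T)$-defect skein module of $(M,K)$ is finite dimensional over $\C(q^{1/2})$.
\end{mainthm}

We allow $K$ to be empty, which is the case conjectured by Witten. Of the two relations in Definition \ref{def:defect}, we will use only the second.

\subsection{Vacuum operators and growth}

Put $K$ in bridge position, so that $(M,K)$ is the union of two copies $Y,Y'$ of one handlebody with trivial arcs. Let $h(N)$ be the dimension of the span of the links in $Y$ which cross each disc of a fixed system at most $N$ times. It is bounded by a polynomial in $N$.

A \textit{vacuum operator} is a skein in a collar of $\partial Y$ which sends a given space of skeins in $Y$ to multiples of the empty link. We construct these in two steps. First we \textit{cut} the strands which cross the discs, one at a time, and lead their ends to the boundary. Then we \textit{cap} off the ends. Neither step loses information, so every linear form on the given space comes from a vacuum operator. Pushing these operators into $Y'$ turns $d$ independent skeins in $M$ into an inequality $d\cdot h(N)\leq C_1\,h(C_2N)$, with constants independent of $d$. A function of polynomial growth can satisfy this only for bounded $d$.

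\subsection{Relation to earlier work}

Gunningham, Jordan and Safronov \cite{GJS} proved finiteness for a completed form of the skein module. Witten's conjecture itself was proved by Belletti--Detcherry \cite{BD} and by Jordan--Romaidis \cite{JR}. The proof of Theorem \ref{thm:main} in \cite{CJR} writes the defect skein module as a tensor product of internal skein modules over an algebra of $q$-difference operators. It shows that the factor coming from the defect is holonomic, and then applies the holonomicity theorem of \cite{JR}.

The closest work, and the simplest proof of Witten's conjecture that we know, is that of Belletti \cite{Bel}. \textit{The strategy of playing vacuum operators against the growth of a handlebody is taken from that paper}, as is the term; Belletti credits the key idea to the AI model Astra. Defects are not discussed there. However, \cite[\S4]{Bel} treats manifolds with boundary, and that argument adapts to Theorem \ref{thm:main} if the meridians are specialised instead of inverted. Our proof is simpler than this one in two respects.
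\begin{enumerate}
\item In \cite{Bel} the vacuum operators are built from the basis of coloured trivalent graphs, using Jones--Wenzl idempotents, interpolation in the meridians, the fusion rule and the nonvanishing of theta coefficients. We replace all of this by Lemmas \ref{lem:cut} and \ref{lem:cap}, which come from resolving the crossings of a single circle.
\item In the presence of boundary, \cite{Bel} compares a handlebody with a compression body, so the two growth exponents must be computed and matched. This takes a lattice point count on one side, and the Dehn--Thurston argument of \cite[Lemma 3.3]{BD} on the other. In bridge position the two sides are the same, as they are in Belletti's closed case, and any polynomial bound will do.
\end{enumerate}

Some of the local ingredients are classical. Lemma \ref{lem:circle} is well known; see \cite[Chapter 14]{Lic} and the proof of \cite[Lemma 3.3]{BD}. Lowering intersection numbers with an encircling loop is familiar from the computation of the skein module of $S^1\times S^2$ \cite{HP}. Lemma \ref{lem:cap} is a form of the nondegeneracy criterion for cell modules of the affine Temperley--Lieb algebra \cite{GL}, and comparing two circles is a standard device in that subject. We prove both lemmas in full.

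Our dimension bound is cruder than Belletti's. We do not reprove the TQFT and holonomicity theorems of \cite{CJR}, and we do not treat other symmetric pairs.

\subsection{AI usage disclosure}

The arguments and the text of this paper were produced by an AI model.

\subsubsection*{Conventions:}
\begin{itemize}
\item We work over $k=\C(q^{1/2})$ and write $A=q^{1/2}$ and $I=[0,1]$. Links and tangles are framed and unoriented, and $\varnothing$ is the empty link.
\item We put $\lambda_j=-q^{j+1}-q^{-j-1}$ for $j\geq0$. A trivial circle thus has the value $\lambda_0$.
\item We put $c=t+t^{-1}$. Since $c\to0$ as $q\to1$, we have
\begin{equation}\label{eq:generic}
c^2\neq(q^l+q^{-l})^2\qquad\text{for all }l\geq1 .
\end{equation}
Nothing else about $t$ will be used.
\end{itemize}

\section{Prerequisites}\label{sec:pre}

This section fixes notation, recalls bridge position, and records the one local computation that we need.

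\subsection{Relative skein modules}

Let $X$ be a compact oriented 3-manifold, $\tau\subset X$ a properly embedded 1-manifold (the defect), and $\bx$ a finite set of framed points of $\partial X\setminus\tau$. We write $\sk(X,\tau;\bx)$ for the $k$-span of the tangles in $X\setminus\tau$ with boundary $\bx$, modulo isotopy, the Kauffman relations, and the relation that a small $0$-framed meridian of $\tau$ equals $c$. We omit $\bx$ when it is empty. The module in Theorem \ref{thm:main} is a quotient of $\sk(M,K)$.

\subsection{Bridge position}\label{subsec:bridge}

Let $K$ be a link in a closed connected oriented 3-manifold $M$. We use the following standard fact (see for instance \cite{Doll}). There is a splitting $M=Y\cup_\Sigma Y'$ along a surface transverse to $K$, such that both $(Y,K\cap Y)$ and $(Y',K\cap Y')$ are orientation-preservingly diffeomorphic to
\[
(F\times I,\;P\times I),
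\]
where $F$ is a disc with $g$ holes and $P\subset F$ is a set of $b$ marked points. To obtain it, push $K$ into a product neighbourhood of a Heegaard surface, and pull the local maxima of $K$ above the surface and the local minima below it.

\subsection{A circle across parallel strands}

\begin{lem}\label{lem:circle}\leavevmode
\begin{enumerate}
\item Draw $j\geq1$ radial strands in an annulus, and let $u_+$ and $u_-$ be the diagrams obtained by adding the core circle over, respectively under, all of them. Let $\rho$ be the diagram which rotates the strands by one step in the appropriate direction. Then
\[
u_\pm\equiv A^{\pm j}\rho+A^{\mp j}\rho^{-1}
\]
modulo diagrams containing a \textit{cap}, that is, a boundary-parallel arc between two neighbouring inner endpoints.
\item In $D^2\times I$, encircling $j\geq0$ vertical strands by a $0$-framed circle multiplies them by $\lambda_j$, modulo tangles which meet the middle disc in $j-2$ points.
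\end{enumerate}
\end{lem}

\begin{proof}
(1) Resolve the $j$ crossings. The two constant states give the two displayed terms. In any other state, as we go round the circle, both possible changes of smoothing occur between consecutive crossings. One of the two changes produces a cap.

(2) Let $j\geq1$, place the strands on a cylinder inside $D^2\times I$, and apply (1) to this cylinder. One of $u_\pm$ is the encircling circle, and the other is a trivial circle. As a framed braid, $\rho$ has $j-1$ crossings and one kink, all of the same sign. Modulo tangles meeting the middle disc in $j-2$ points, $\rho$ and $\rho^{-1}$ are therefore the scalars $-A^{j+2}$ and $-A^{-j-2}$ in some order. Hence
\[
u_++u_-\equiv-(A^j+A^{-j})(A^{j+2}+A^{-j-2})=\lambda_j+\lambda_0 ,
\]
and we subtract the trivial circle.
\end{proof}

\section{Skeins in a handlebody with defects}\label{sec:handlebody}

In this section we work in $Y=F\times I$, with defect $P\times I$, and carry out the cutting and capping steps.

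\subsection{Operators in the collar}\label{subsec:collar}

Put $r=g+b$. Choose disjoint arcs $\delta_1,\dots,\delta_r$ in $F$, of which $g$ join the holes to the outer boundary and $b$ each cut off a disc containing one marked point. They divide $F$ into an unmarked disc $F_0$ and once-marked discs $F_1,\dots,F_b$. The discs $D_i=\delta_i\times I$ divide $Y$ into the balls $B_\nu=F_\nu\times I$.

On the top face $F\times\{1\}\subset\Sigma$, draw a circle $C_\nu$ just inside the boundary of each $F_\nu$. For each $i$, draw a short arc $\alpha_i$ which crosses $\delta_i$ once and ends on these circles (Figure \ref{fig:surface}). From now on every set of endpoints $\bx$ lies on the circles $C_\nu$ and is framed by their normals in $\Sigma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[thick] (0,0) rectangle (8,3);
\filldraw[thick,fill=gray!30] (2,1) rectangle (3,2);
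\draw[dashed] (2.5,1) -- (2.5,0) node[below] {$\delta_1$};
\draw[dashed] (6,3) -- (6,0) node[below] {$\delta_2$};
\draw[blue,rounded corners=3pt] (0.25,0.25) -- (2.25,0.25) -- (2.25,0.75) -- (1.75,0.75) -- (1.75,2.25) -- (3.25,2.25) -- (3.25,0.75) -- (2.75,0.75) -- (2.75,0.25) -- (5.75,0.25) -- (5.75,2.75) -- (0.25,2.75) -- cycle;
\draw[blue,rounded corners=3pt] (6.25,0.25) rectangle (7.75,2.75);
\draw[very thick] (2.25,0.5) -- (2.75,0.5) node[right] {$\alpha_1$};
\draw[very thick] (6.25,1.5) -- (5.75,1.5) node[left] {$\alpha_2$};
\fill[red] (7,1.5) circle (2pt);
\node[blue] at (0.6,2.45) {$C_0$};
\node[blue] at (7.4,2.45) {$C_1$};
\end{tikzpicture}
\caption{The top face of $Y$ for $g=b=1$. The marked point is drawn in red.}
\label{fig:surface}
\end{figure}

\begin{definition}
For $\bn\in\Z^r$, let $\cS(\bx,\bn)\subset\sk(Y,P\times I;\bx)$ be the span of the tangles which, for every $i$, meet $D_i$ transversally in one of the numbers $n_i,\,n_i-2,\,n_i-4,\dots$ of points. It is zero if some $n_i$ is negative. We write $\cS(\bn)$ when $\bx$ is empty, $|\bn|$ for $\sum_i n_i$, and $\be_i$ for the unit vectors of $\Z^r$.
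\end{definition}

A tangle in a collar $\Sigma\times I$ acts on these skein modules: we glue the collar to $Y$, prolonging the defect and the discs $D_i$ across it. We use three such operators. Each consists of vertical strands and one further component.
\begin{itemize}
\item The \textit{loop} $m_i$ adds a parallel copy of the curve $\partial D_i$.
\item The \textit{arc} $a_i$ adds a parallel copy of $\alpha_i$, with any framing, whose ends are turned outwards to give two new endpoints.
\item A \textit{cap} joins two neighbouring points of $\bx$ on some $C_\nu$, along an arc of $C_\nu$ between them.
\end{itemize}
Loops and caps miss the discs, and $a_i$ adds one intersection point with $D_i$. Lemma \ref{lem:circle}(2), applied in a neighbourhood of $D_i$, gives
\begin{equation}\label{eq:lower}
(m_i-\lambda_{n_i})\,\cS(\bx,\bn)\subset\cS(\bx,\bn-2\be_i).
\end{equation}
By iteration, every eigenvalue of $m_i$ on $\cS(\bx,\bn)$ is one of $\lambda_{n_i},\lambda_{n_i-2},\dots$.

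\subsection{Cutting}

\begin{lem}\label{lem:cut}
Suppose that $j=n_i\geq1$, and let $\bx'$ be $\bx$ together with the two endpoints of $a_i$. Then $(m_i-\lambda_{j+1})\,a_i$ maps $\cS(\bx,\bn)$ injectively into $\cS(\bx',\bn-\be_i)$.
\end{lem}

\begin{proof}
The arc $a_i$ maps $\cS(\bx,\bn)$ into $\cS(\bx',\bn+\be_i)$, so \eqref{eq:lower} shows that the image lies in $\cS(\bx',\bn-\be_i)$.

Let $a_i^*$ be the mirror image of $a_i$ in the collar direction, which joins the two new endpoints again. In $a_i^*a_i$ the two arcs form a trivial circle. In $a_i^*m_ia_i$ they form a small $0$-framed circle around the loop $m_i$. Thus
\[
a_i^*a_i=\lambda_0,\qquad a_i^*m_ia_i=\lambda_1m_i .
\]
If $p\neq0$ lies in the kernel, it follows that $\lambda_1m_ip=\lambda_0\lambda_{j+1}p$. So $p$ is an eigenvector of $m_i$, and $\lambda_1\lambda_l=\lambda_0\lambda_{j+1}$ for some $l\leq j$. Comparing degrees in $q$ gives $l=j$. But
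\[
\lambda_1\lambda_j-\lambda_0\lambda_{j+1}=-(q-q^{-1})(q^j-q^{-j})\neq0 .\qedhere
\]
\end{proof}

\subsection{Capping}

\begin{lem}\label{lem:cap}
If $\bx$ is nonempty and $0\neq p\in\cS(\bx,\bz)$, then some cap does not annihilate $p$.
\end{lem}

\begin{proof}
Suppose that every cap annihilates $p$. Choose a circle $C_\nu$ carrying $j>0$ points of $\bx$. The tangles in $p$ miss all the discs, so their part in the ball $B_\nu$ has exactly $j$ endpoints, and $j$ is even.

Let $u_\pm$ be the operators which add a circle parallel to $C_\nu$, on one side of it or the other. Each of these circles bounds a disc in the sphere $\partial B_\nu$ which misses the tangles. This disc meets the defect once if $\nu>0$, and not at all if $\nu=0$. Hence $u_+p=u_-p=\gamma p$, where $\gamma=c$ for $\nu>0$ and $\gamma=\lambda_0$ for $\nu=0$.

On the other hand, Lemma \ref{lem:circle}(1) applies in the annulus $C_\nu\times I$ of the collar, and the terms with a cap annihilate $p$. Therefore
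\[
\gamma p=(A^j\rho+A^{-j}\rho^{-1})\,p=(A^{-j}\rho+A^j\rho^{-1})\,p .
\]
Subtracting gives $\rho p=\rho^{-1}p$. Then $\rho^2p=p$ and $\gamma p=(A^j+A^{-j})\rho p$, so that
\[
\gamma^2=(A^j+A^{-j})^2 .
\]
For $\nu>0$ this contradicts \eqref{eq:generic}. For $\nu=0$ it forces $j=2$. In that case the Kauffman relations reduce any tangle in $B_0$ to a multiple of one boundary-parallel arc. So $p$ is the union of that arc with a skein $p'$ in the other balls, and a cap sends $p$ to $\lambda_0p'$. Thus $p'=0$ and $p=0$, again a contradiction.
\end{proof}

\section{Finiteness of defect skein modules}\label{sec:finiteness}

We now combine the two lemmas with a count. Fix a splitting $M=Y\cup_\Sigma Y'$ as in \S\ref{subsec:bridge}, and let $D'_1,\dots,D'_r\subset Y'$ be the images of the discs $D_i$ under the diffeomorphism from $Y$ to $Y'$.

\subsection{Polynomial growth}

Let $h(N)$ be the dimension of the span, in $\sk(Y,K\cap Y)$, of the links which meet each $D_i$ in at most $N$ points. The pair $(Y',K\cap Y')$ with the discs $D'_i$ gives the same function. Put $E=\binom{2g+b}{2}$.

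\begin{lem}\label{lem:growth}
We have $h(N)\leq(N+1)^E$. Moreover, $\cS(\bz)$ is spanned by $\varnothing$.
\end{lem}

\begin{proof}
Project a link to $F\setminus P$ and resolve all crossings. A circle inside one of the pieces $F_\nu$ can be removed at the cost of a scalar. An arc in a piece which cuts off an unmarked disc along some $\delta_i$ can be pushed across $\delta_i$. We do both repeatedly, always starting with an innermost circle or arc. No intersection number with the $\delta_i$ increases.

At the end, each marked piece contains only nested arcs around its marked point. The piece $F_0$ has $2g+b$ sides coming from the $\delta_i$, and it contains only disjoint chords between distinct sides. The diagram is then determined up to isotopy by the number of chords joining each of the $E$ pairs of sides. These numbers lie between $0$ and $N$, and for $N=0$ the diagram is empty.
\end{proof}

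\subsection{Vacuum operators}

Make the curves $\partial D'_1,\dots,\partial D'_r\subset\Sigma$ transverse to all the $\partial D_i$, $\alpha_i$ and $C_\nu$, and disjoint from the ends of the $\alpha_i$. Let $w$ be the total number of intersections between the first family and the second.

\begin{prop}\label{prop:vacuum}
Let $\bn\in\N^r$ and let $\xi$ be a linear form on $\cS(\bn)$. There is a linear combination $s$ of links in the collar $\Sigma\times I$, each meeting $\bigcup_i\partial D'_i\times I$ in at most $w|\bn|$ points, such that
\[
s\,p=\xi(p)\,\varnothing\qquad\text{for all }p\in\cS(\bn).
\]
\end{prop}

\begin{proof}
We may assume that $\cS(\bn)\neq0$. Applying Lemma \ref{lem:cut} a total of $|\bn|$ times gives an injective operator $\Lambda:\cS(\bn)\to\cS(\bx,\bz)$, where $\bx$ has $2|\bn|$ points. By Lemma \ref{lem:cap}, each nonzero element of $\cS(\bx,\bz)$ survives some composite $\kappa$ of $|\bn|$ caps. So the maps
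\[
\kappa\Lambda:\cS(\bn)\longrightarrow\cS(\bz)=k\,\varnothing
\]
have no common kernel. Since $\cS(\bn)$ is finite dimensional, they span its dual, and we take $s$ to be a suitable linear combination of them.

Each link occurring in $\kappa\Lambda$ consists of $|\bn|$ arcs, at most $|\bn|$ loops, $|\bn|$ caps, and vertical strands. Take the copies of $\alpha_i$ and $\partial D_i$ close to the originals. Then the vertical strands miss $\bigcup_i\partial D'_i\times I$, while one arc, one loop and one cap together meet it at most $w$ times.
\end{proof}

\subsection{The dimension bound}

\begin{thm}\label{thm:bound}
For a link $K$ in a closed connected oriented 3-manifold $M$, we have
\[
\dim_k\sk(M,K)\leq2^r(1+wr)^E .
\]
\end{thm}

\begin{proof}
Let $v_1,\dots,v_d$ be links which are linearly independent in $\sk(M,K)$, with $d\geq1$. The handlebody $Y$ is a regular neighbourhood of the graph dual to the discs $D_i$. We place the vertex of $B_\nu$ on the defect for $\nu>0$, so that the defect is radial. A generic link misses this graph and can be pushed radially out of $Y$ without crossing $K$. We may therefore assume that the $v_i$ lie in $Y'$. Choose $N_0\geq1$ such that each of them meets each disc of $Y'$ at most $N_0$ times.

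Let $N\geq N_0$. The space of dimension $h(N)$ is the sum of the $2^r$ spaces $\cS(\bn)$ with $\bn\in\{N-1,N\}^r$. One of these has dimension $e\geq2^{-r}h(N)$; let $p_1,\dots,p_e$ be a basis of it. Proposition \ref{prop:vacuum} gives skeins $s_1,\dots,s_e$ in the collar with
\[
s_l\,p_l=\varnothing,\qquad s_l\,p_{l'}=0\quad(l'\neq l).
\]

Now attach the collar to $Y'$ instead, and consider the $de$ skeins $v_i\cup s_l$ in $\sk(Y',K\cap Y')$. They are linearly independent. Indeed, suppose that $\sum_{i,l}x_{il}\,(v_i\cup s_l)=0$. Gluing in $Y$ with the skein $p_{l'}$ gives $\sum_ix_{il'}v_i=0$ in $\sk(M,K)$, so every $x_{il'}$ vanishes.

These skeins are combinations of links which meet each disc of $Y'$ at most $N_0+wrN\leq CN$ times, where $C=1+wr$. Hence
\[
2^{-r}d\cdot h(N)\leq h(CN)\qquad\text{for all }N\geq N_0 .
\]
We have $h(N_0)\geq1$ because $v_1\neq0$. Iterating the inequality and using Lemma \ref{lem:growth}, we get
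\[
(2^{-r}d)^j\leq h(C^jN_0)\leq(C^jN_0+1)^E\qquad\text{for all }j\geq1 .
\]
Taking $j$th roots and letting $j\to\infty$ gives $d\leq2^rC^E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The defect skein module is a quotient of $\sk(M,K)$, which is the tensor product of the corresponding modules for the components of $M$. Each factor is finite dimensional by Theorem \ref{thm:bound}.
\end{proof}

\section{Examples}\label{sec:examples}

We close with the smallest instance of each of the two steps.

\begin{example}[Cutting one strand]
On two strands the encircling loop equals $\lambda_2+\lambda_0^{-1}(\lambda_0-\lambda_2)\,U$, where $U$ is the cup-cap diagram, and $\lambda_0^{-1}(\lambda_0-\lambda_2)=-(q-q^{-1})^2$. So if a link crosses $D_i$ once, the operator $(m_i-\lambda_2)a_i$ severs that strand and leads its two ends to the boundary, up to a nonzero scalar. The scalar vanishes at $q=1$, where the skein module can be infinite dimensional.
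\end{example}

\begin{example}[Capping two endpoints]
In a ball with one defect arc and two endpoints, the skein module is spanned by the two arcs which pass on either side of the defect. Pairing them with the two caps gives the matrix
\[
\begin{pmatrix}\lambda_0&c\\ c&\lambda_0\end{pmatrix}.
\]
It is invertible exactly when $c^2\neq(q+q^{-1})^2$, which is the case $l=1$ of \eqref{eq:generic}.
\end{example}

\end{document}
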